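\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

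\begin{document}

\begin{center}
{\LARGE\bf Twisted duals of quantum group modules\\[2mm]
and affine vertex algebra extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We give a short proof, uniform in the Lie type, of Moriwaki's theorems on
cocycle twists of quantum group representations and on simple vertex
superalgebras extending affine vertex algebras. Both follow from one
construction: on the dual of a module, multiply the operators $E$ on the
left and the operators $F$ on the right by elements of a twisted group
algebra of a lattice. No classification of tensor categories is needed, and
the restrictions on the type and on the level shift in the original theorems
disappear.

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$,
lacing number $r^\vee$, weight lattice $P$ and root lattice $Q$. Write
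$\lla-,-\rra$ for the invariant form in which short roots have norm $2$. For a
dominant weight $\la\in P^+$, let $L_{\g,k}(\la)$ be the Weyl module of level
$k$, and let $\la^*$ be the highest weight of the dual representation.
Creutzig and Gaiotto \cite{CG} predicted vertex superalgebras built from the
modules $L_{\g,k}(\la)\otimes L_{\g,k'}(\la^*)$ when
\begin{equation}\label{eq_level}
k,k'\in\C\setminus\Q,\qquad
\frac{1}{r^\vee(k+h^\vee)}+\frac{1}{r^\vee(k'+h^\vee)}=N\in\Z .
\end{equation}
For $N=0$ the sum of these modules is the algebra of chiral differential
operators \cite{AG,GMS,FS,Zhu}.

Moriwaki \cite{Mo} reduced the problem to a conjecture on quantum groups. He
proved that conjecture for even $N$, for types ABC, and for a subcategory in
type D. For odd $N$ his proof goes type by type. It uses the classification
of Kazhdan and Wenzl \cite{KW} in type A, that of Tuba and Wenzl \cite{TW} in
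types C and D, and a special Hopf algebra isomorphism in type B. More
recently, Creutzig, Dhillon and Nakatsuka \cite[Corollary 5.5]{CDN} treated
level shifts in types ADE in their work on $W$-algebras. Arakawa and Li
\cite[Theorem 6.8]{AL} determined which level shifts in the
Aganagic--Frenkel--Okounkov conjecture give a braided equivalence. Analogous
algebras for $\mathfrak{osp}_{1|2n}$ are constructed in \cite{CMY}, again by
means of \cite{TW}.

In this paper we derive both main theorems of \cite{Mo}, for all $\g$ and all
$N$, from one elementary computation (Proposition \ref{prop_dual}).

\subsection*{0.1. Twisted duals}
For $\rho\in\C\setminus\Q$, let $\cC_\g(\rho)$ be the category of
finite-dimensional type 1 modules over $U_q(\g)$, $q=e^{\pi i\rho}$, braided
by the R-matrix with Cartan part $e^{\pi i\rho\lla\la,\mu\rra}$. This is
$(U_q(\g),R(\rho))\text{-mod}$ in \cite{Mo}. Condition \eqref{eq_level} asks
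us to pair $\cC_\g(\rho)$ with $\cC_\g(N-\rho)$.

We take a suitable twisted group algebra of the weight lattice, with basis
$\xi_\la$, and attach $\xi_\la$ to the weight $\la$ part of the dual space of a
module. Then $E_j$ acts by its transpose together with \emph{left}
multiplication by $\xi_{\al_j}$, and $F_j$ acts, up to a sign, by its transpose
together with \emph{right} multiplication by $\xi_{\al_j}^{-1}$. Since these
left and right multiplications commute, the relations $[E_j,F_l]=0$ for
$j\neq l$ survive. For $j=l$, conjugation by $\xi_{\al_j}$ produces the sign
that replaces $q$ by $(-1)^Nq^{-1}$. The product of the $\xi_\la$ gives the
compatibility with tensor products.

\subsection*{0.2. Graded twisting}
The category $\cC_\g(\rho)$ is graded by $P/Q$, so it can be twisted by the
quadratic form $\sQ_\g^N(\la)=e^{\pi iN\lla\la,\la\rra}$ on $P/Q$ (see Section
\ref{sec_cocycle}). An untwisted dual followed by a twisted one gives:

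\begin{mainthm}\label{thm_A}
For every simple Lie algebra $\g$, every $\rho\in\C\setminus\Q$ and every
$N\in\Z$, there is a braided tensor equivalence
$\cC_\g(\rho)^{\sQ_\g^N}\to\cC_\g(\rho+N)$ which preserves the highest weights
of simple objects.
\end{mainthm}

This is Conjecture A of \cite{Mo}. It contains Main Theorem A of that paper,
whose type D statement follows by restriction to a subcategory.

\subsection*{0.3. Vertex operators and main theorem}
For a non-degenerate even lattice $M$, not necessarily definite, let $M^\vee$
be its dual and put $\sQ_M(\mu)=e^{\pi i(\mu,\mu)}$ for $\mu\in M^\vee/M$. Let
$V_M$ be the lattice vertex algebra and $V_{\mu+M}$ its standard modules. A
\emph{super isotropic subspace} of a quadratic space $(A,\sQ)$ is a subgroup
$I\subset A$ with a homomorphism $p:I\to\Z/2\Z$ such that $\sQ|_I=(-1)^p$.

\begin{mainthm}\label{thm_B}
For $a=1,\dots,r$, let $\g_a$ be a simple Lie algebra and let $k_a,k_a',N_a$
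satisfy \eqref{eq_level} for $\g_a$. Let $M$ be an even lattice and $(I,p)$ a
super isotropic subspace of
\[
A=\Bigl(\bigoplus_{a=1}^rP_a/Q_a\Bigr)\oplus M^\vee/M,\qquad
\sQ=\Bigl(\bigoplus_{a=1}^r\sQ_{\g_a}^{N_a}\Bigr)\oplus\sQ_M .
\]
Consider
\[
\V=\bigoplus_{(\la_1,\dots,\la_r,\mu)}
\Bigl(\bigotimes_{a=1}^rL_{\g_a,k_a}(\la_a)\otimes
L_{\g_a,k_a'}(\la_a^*)\Bigr)\otimes V_{\mu+M},
\]
where the sum is over the tuples with $\la_a\in P_a^+$ and $\mu\in M^\vee/M$
whose class in $A$ lies in $I$. Then $\V$ has the structure of a simple vertex
superalgebra extending
$\bigl(\bigotimes_aL_{\g_a,k_a}(0)\otimes L_{\g_a,k_a'}(0)\bigr)\otimes V_M$,
in which each summand has parity $p(\la_1,\dots,\la_r,\mu)$.
\end{mainthm}

This is Main Theorem B of \cite{Mo} without its conditions (1)--(3). (One may
replace $\la_a^*$ by $\la_a$ by applying the Chevalley involution to the second
affine factor.)

The proof does not pass through Main Theorem \ref{thm_A}. The preimage of $I$
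in $\bigoplus_aP_a\oplus M^\vee$ is an integral lattice, and its usual sign
cocycle defines a twisted dual. With it we write down the vertex operator, in
formula \eqref{eq_Y}, and check locality directly. Abelian $3$-cocycles,
quantum coordinate rings, lax monoidal functors and the correspondence between
algebra objects and extensions are therefore not needed. The one deep input,
which \cite{Mo} also uses, is the Kazhdan--Lusztig equivalence at a single
irrational level.

The ingredients have well-known sources. Rescaling Chevalley generators by
functions of the weight is familiar from multiparameter quantum groups
\cite{Re,MT}, from Lusztig's quasi-classical case \cite[Chapter 33]{Lu1} and
from the twistors of \cite{CFLW}; signs of this kind also occur in the type B
argument of \cite{Mo}. Main Theorem \ref{thm_A} agrees with the point of view
that the parameter of a quantum group is a quadratic form on the weight
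lattice \cite{Ga,CF}. The sign cocycle is that of Frenkel and Kac \cite{FK}.
Pairing intertwining operators through dual bases is the method of \cite{Zhu}
for $N=0$; see also \cite{HK,CKM2}. The passage from skew-symmetry and
associativity to locality is standard; compare \cite{HKL}.

Section \ref{sec_prelim} states the known results that we use. In Section
\ref{sec_dual} we construct the twisted dual and prove Main Theorem
\ref{thm_A}. In Section \ref{sec_constr} we prove Main Theorem \ref{thm_B} and
give examples.

\section{Preliminary}\label{sec_prelim}

\subsection{Notations}
We treat the Lie algebras $\g_1,\dots,\g_r$ and the lattice $M$ together. Put
\[
P=\bigoplus_aP_a,\qquad Q=\bigoplus_aQ_a,\qquad X=P\oplus M^\vee,\qquad
X^+=P^+\times M^\vee .
\]
For $\la=(\la_1,\dots,\la_r;\la_0)\in X^+$ put
$\la^*=(\la_1^*,\dots,\la_r^*;-\la_0)$, so that $\la+\la^*\in Q$. Let $\al_j$
be the simple roots of $\bigoplus_a\g_a$, and let $h_j:X\to\Z$ be the simple
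coroots, extended by zero on $M^\vee$. We write $\gamma>0$ if $\gamma$ is a
non-empty sum of simple roots.

A tuple $t=(t_1,\dots,t_r;t_0)\in\C^{r+1}$ is identified with the bilinear form
\[
t(x,y)=\sum_{a=1}^rt_a\lla x_a,y_a\rra+t_0(x_0,y_0)
\]
on $X$. It satisfies $t(\al_j,x)=\frac12t(\al_j,\al_j)h_j(x)$. We call $t$
\emph{irrational} if $t_1,\dots,t_r\notin\Q$. Finally,
$[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

\subsection{Modules over quantum groups}
Let $t$ be irrational and put $q_j=e^{\pi it(\al_j,\al_j)/2}$. Let $\cC(t)$ be
the category of finite-dimensional graded spaces
$V=\bigoplus_{\la\in X}V[\la]$ with operators $E_j$, $F_j$ of degrees $\al_j$,
$-\al_j$ such that
\begin{equation}\label{eq_EF}
[E_j,F_l]=\delta_{jl}\,[h_j(\la)]_{q_j}\quad\text{on }V[\la].
\end{equation}

The quantum Serre relations hold automatically, by a standard argument
(compare \cite[Appendix B]{KMPY}). Let $K_j$ act on $V[\la]$ by
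$q_j^{h_j(\la)}$. Then $\End V$ is a finite-dimensional
$U_{q_j}(\mathfrak{sl}_2)$-module under the adjoint action, in which
$\ad(F_j)u=[F_j,u]K_j$. For $l\ne j$, the element $E_l$ has weight
$h_j(\al_l)$ and is killed by $\ad F_j$. Hence
$(\ad E_j)^{1-h_j(\al_l)}E_l=0$, which is the Serre relation \cite[4.18]{Ja}.
Exchanging $E$ with $F$ and negating the grading gives the relations for the
$F_j$.

Thus $\cC(t)$ is the category of finite-dimensional $M^\vee$-graded type 1
modules over the tensor product of the quantum groups of the $\g_a$. For $r=1$
and $M=0$ it is $\cC_{\g_1}(t_1)$. We use the following facts from
\cite[Chapters 5 and 7]{Ja}. The category is semisimple. Its simple objects
$S_\la$, $\la\in X^+$, have highest weight $\la$ and the classical characters.
Each is generated by its highest weight vector under the $F_j$, and by its
lowest weight vector under the $E_j$. For $u\in U[\la]$ and $v\in V[\mu]$, the
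tensor product is given by
\begin{equation}\label{eq_coprod}
\begin{aligned}
E_j(u\otimes v)&=E_ju\otimes v+e^{\pi it(\al_j,\la)}u\otimes E_jv,\\
F_j(u\otimes v)&=e^{-\pi it(\al_j,\mu)}F_ju\otimes v+u\otimes F_jv,
\end{aligned}
\end{equation}
and the braiding $c_{U,V}:U\otimes V\to V\otimes U$ is triangular:
\begin{equation}\label{eq_braid}
c_{U,V}(u\otimes v)\in e^{\pi it(\la,\mu)}\,v\otimes u
+\sum_{\gamma>0}V[\mu+\gamma]\otimes U[\la-\gamma].
\end{equation}

An object has \emph{degree} $x\in X/Q$ if all its weights lie in $x$. For a
subgroup $Q\subset L\subset X$, let $\cC(t)_L$ be the full subcategory of
objects with weights in $L$, and put $L^+=L\cap X^+$.

\subsection{Graded twist}\label{sec_cocycle}
This subsection is used only for Main Theorem \ref{thm_A}. Let $\Gamma$ be an
abelian group, and let $\om:\Gamma^3\to\C^\times$ and
$\sigma:\Gamma^2\to\C^\times$ be functions which equal $1$ whenever an argument
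is $0$. In a $\Gamma$-graded braided category, for $U,V,W$ of degrees $x,y,z$,
multiply the associator $(U\otimes V)\otimes W\to U\otimes(V\otimes W)$ by
$\om(x,y,z)$ and the braiding $c_{U,V}$ by $\sigma(x,y)$. The pair
$(\om,\sigma)$ is a (normalized) \emph{abelian cocycle} if this operation
preserves the pentagon and hexagon identities.

\begin{thm}[Eilenberg--Mac Lane \cite{EM}; see {\cite[Section 3]{JS}}]
\label{thm_EM}
Sending $(\om,\sigma)$ to $x\mapsto\sigma(x,x)$ is a homomorphism from the group
of abelian cocycles onto the group of $\C^\times$-valued quadratic forms on
$\Gamma$. Its kernel consists of the pairs
\[
\left(\frac{\vep(y,z)\,\vep(x,y+z)}{\vep(x,y)\,\vep(x+y,z)},\
\frac{\vep(y,x)}{\vep(x,y)}\right),
\]
where $\vep:\Gamma^2\to\C^\times$ satisfies $\vep(0,x)=\vep(x,0)=1$.
\end{thm}

The twist of a category by a quadratic form means its twist by any abelian
cocycle with that form.

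\subsection{Affine vertex algebras and intertwining operators}\label{sec_affine}
Let $\g$ be simple and $k\notin\Q$. The Weyl modules $L_{\g,k}(\la)$ are simple.
Their finite direct sums form a braided tensor category $D(\g,k)$, whose tensor
product $\boxtimes$ represents intertwining operators \cite{KL,HLZ,Zha,Hu}.

\begin{thm}[Drinfeld, Kazhdan--Lusztig \cite{Dr,KL,Lu2}; see
{\cite[Section 1.4]{BK}}]\label{thm_KL}
For $\rho=1/(r^\vee(k+h^\vee))$ there is a braided tensor equivalence
$\cC_\g(\rho)\to D(\g,k)$ sending $S_\la$ to $L_{\g,k}(\la)$.
\end{thm}

We spell out what this says about intertwining operators. Put
$Y_2=\{(z_1,z_2)\in(\C^\times)^2\mid z_1\ne z_2\}$.

\begin{dfn}
A \emph{realization} of $\cC(t)$ consists of a vertex operator algebra $W_0$,
simple $W_0$-modules $W_\la$ for $\la\in X^+$, and injective linear maps
$\phi\mapsto\cY_\phi$ from $\Hom(S_\la\otimes S_\mu,S_\nu)$ to the intertwining
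operators of type $\binom{W_\nu}{W_\la\,W_\mu}$, such that:
\begin{enumerate}
\item[(R1)] The identification $S_0\otimes S_\la=S_\la$ gives the action of
$W_0$ on $W_\la$.
\item[(R2)] $\cY_{\phi\circ c}(u,z)v=e^{zL(-1)}\cY_\phi(v,e^{\pi i}z)u$.
\item[(R3)] Fix $u\in W_\la$, $v\in W_\mu$, $w\in W_\nu$, and $\zeta$ in the
graded dual of $W_\tau$. There are holomorphic germs $G_\Phi$ at
$(z_1,z_2)=(3,2)$, linear in
$\Phi\in\Hom(S_\la\otimes S_\mu\otimes S_\nu,S_\tau)$, which continue
analytically along all paths in $Y_2$ and satisfy
\begin{align*}
G_{\phi\circ(1\otimes\psi)}
&=\langle\zeta,\cY_\phi(u,z_1)\cY_\psi(v,z_2)w\rangle,\\
G_{\phi\circ(\psi\otimes1)}
&=\langle\zeta,\cY_\phi(\cY_\psi(u,z_1-z_2)v,z_2)w\rangle
\end{align*}
for the principal branches. These two series converge absolutely for
$|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$, respectively.
\end{enumerate}
\end{dfn}

We use three realizations and their tensor products.

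(i) Theorem \ref{thm_KL} gives a realization of $\cC_\g(\rho)$ with
$W_\la=L_{\g,k}(\la)$. Indeed, the equivalence turns $\phi$ into a morphism
$W_\la\boxtimes W_\mu\to W_\nu$, that is, into an intertwining operator. The
formulas in (R1)--(R3) are the definitions of the unit, braiding and
associativity constraints of $D(\g,k)$; see \cite[Section 3.3]{CKM1}. The
analytic continuation comes from the Knizhnik--Zamolodchikov equations
\cite[Lecture 3]{EFK}.

(ii) If $r=0$ and $t_0=1$, then $\cC(t)$ consists of $M^\vee$-graded vector
spaces with braiding $e^{\pi i(\la,\mu)}$. It is realized by the Fock modules
$\pi_\la$ of the Heisenberg vertex algebra of $M\otimes\C$, with the usual
vertex operators \cite{DL} normalized by
$\cY(|\la\rangle,z)|\mu\rangle=z^{(\la,\mu)}(|\la+\mu\rangle+O(z))$. On highest
weight vectors,
$G_\id=z_1^{(\la,\nu)}z_2^{(\mu,\nu)}(z_1-z_2)^{(\la,\mu)}$.

(iii) If $r=0$ and $t_0=0$, the braiding is the flip. We take $W_\la=\C$ for
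all $\la$, with multiplication of numbers as the intertwining operator.

In general, the objects $S_\la$, the spaces $\Hom(S_\la\otimes S_\mu,S_\nu)$
and the braidings of $\cC(t)$ are tensor products of those of its $r+1$
factors. So a tensor product of realizations of the factors is a realization
of $\cC(t)$. Injectivity is preserved because an intertwining operator is
determined by its matrix coefficients at $z=1$.

\section{Quantum groups and twisted duals}\label{sec_dual}

\subsection{The twisted dual}
Let $t,t'$ be irrational, and assume that $b=t+t'$ has $b_1,\dots,b_r\in\Z$.
Primes will refer to $\cC(t')$. Put $\eta_j=e^{\pi ib(\al_j,\al_j)/2}$. Then
\[
\eta_j=\pm1,\qquad q_j'=\eta_jq_j^{-1},\qquad
e^{\pi ib(\al_j,x)}=\eta_j^{h_j(x)} .
\]

Fix a subgroup $Q\subset L\subset X$ and a function $\vep:L^2\to\C^\times$ with
$\vep(0,x)=\vep(x,0)=1$. Let $\C_\vep[L]$ be the algebra, not necessarily
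associative, with basis $\xi_x$ ($x\in L$) and product
$\xi_x\xi_y=\vep(x,y)\xi_{x+y}$. Define scalars $\om$ and $\sigma$ by
\begin{equation}\label{eq_omega}
\xi_x(\xi_y\xi_z)=\om(x,y,z)\,(\xi_x\xi_y)\xi_z,\qquad
e^{\pi ib(x,y)}\,\xi_y\xi_x=\sigma(x,y)\,\xi_x\xi_y .
\end{equation}

\begin{dfn}
The function $\vep$ is \emph{admissible} if $\om$ and $\sigma$ depend only on
the classes of their arguments in $L/Q$.
\end{dfn}

Assume that $\vep$ is admissible. Since $\om$ and $\sigma$ equal $1$ when an
argument is $0$, they equal $1$ when an argument is in $Q$. Thus, for
$\al\in Q$, a triple product with a factor $\xi_\al$ needs no brackets, and
\begin{equation}\label{eq_comm}
\xi_\al\xi_x=e^{\pi ib(\al,x)}\xi_x\xi_\al,\qquad e^{\pi ib(\al,x)}=\pm1 .
\end{equation}
The element $\xi_{\al_j}$ has a two-sided inverse, which is a multiple of
$\xi_{-\al_j}$.

For $V\in\cC(t)_L$ define a graded space $V^\dagger$ by
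$V^\dagger[\la]=V[-\la]^*\otimes\C\xi_\la$. We regard $f\in V[-\la]^*$ as a
functional on $V$ which vanishes on the other weight spaces, and set
\begin{equation}\label{eq_action}
E_j(f\,\xi_\la)=(f\circ E_j)\;\xi_{\al_j}\xi_\la,\qquad
F_j(f\,\xi_\la)=\eta_j\,(f\circ F_j)\;\xi_\la\xi_{\al_j}^{-1}.
\end{equation}
For a morphism $\phi$, put $\phi^\dagger(f\xi_\la)=(f\circ\phi)\xi_\la$. Finally,
define
\[
J_{U,V}:U^\dagger\otimes V^\dagger\to(U\otimes V)^\dagger,\qquad
f\xi_\la\otimes g\xi_\mu\mapsto(f\otimes g)\,\xi_\la\xi_\mu .
\]

\begin{prop}\label{prop_dual}
Let $\vep$ be admissible.
\begin{enumerate}
\item The assignment $V\mapsto V^\dagger$ is a contravariant equivalence
$\cC(t)_L\to\cC(t')_L$, and $S_\la^\dagger\cong S'_{\la^*}$.
\item The map $J$ is a natural isomorphism in $\cC(t')_L$.
\item If $U^\dagger,V^\dagger,W^\dagger$ have degrees $x,y,z$, then
\begin{align}
J_{U,V\otimes W}\circ(1\otimes J_{V,W})
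&=\om(x,y,z)\,J_{U\otimes V,W}\circ(J_{U,V}\otimes1),\label{eq_Jass}\\
(c_{U,V})^\dagger\circ J_{V,U}\circ c'_{U^\dagger,V^\dagger}
&=\sigma(x,y)\,J_{U,V}.\label{eq_Jbr}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq_action},
\[
[E_j,F_l](f\xi_\la)
=-\eta_l\,(f\circ[E_j,F_l])\;\xi_{\al_j}\xi_\la\xi_{\al_l}^{-1}.
\]
This vanishes for $j\ne l$. For $j=l$ and $n=h_j(\la)$, we have
$f\circ[E_j,F_j]=-[n]_{q_j}f$ and
$\xi_{\al_j}\xi_\la\xi_{\al_j}^{-1}=\eta_j^n\xi_\la$. So the commutator acts by
$\eta_j^{n+1}[n]_{q_j}=[n]_{q_j'}$, which is \eqref{eq_EF} for $t'$.

On each weight space, the operators \eqref{eq_action} are non-zero multiples of
the transposed operators. Hence the subobjects of $V^\dagger$ are the
annihilators of the subobjects of $V$. In particular $S_\la^\dagger$ is simple.
Its highest weight is the negative of the lowest weight of $S_\la$, namely
$\la^*$. Our linear functor is thus bijective on isomorphism classes of simple
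objects, and it is an equivalence by semisimplicity.

(2) Clearly $J$ is natural, bijective and graded. Drop the index $j$, write
$fE$ for $f\circ E$, and let $s=f\xi_\la\otimes g\xi_\mu$. Since $f$ and $g$ are
supported in weights $-\la$ and $-\mu$, formula \eqref{eq_coprod} gives
\begin{align*}
EJs&=(fE\otimes g)\,\xi_\al\xi_\la\xi_\mu
+e^{-\pi it(\al,\la)}(f\otimes gE)\,\xi_\al\xi_\la\xi_\mu,\\
JEs&=(fE\otimes g)\,\xi_\al\xi_\la\xi_\mu
+e^{\pi it'(\al,\la)}(f\otimes gE)\,\xi_\la\xi_\al\xi_\mu,\\
\eta FJs&=e^{\pi it(\al,\mu)}(fF\otimes g)\,\xi_\la\xi_\mu\xi_\al^{-1}
+(f\otimes gF)\,\xi_\la\xi_\mu\xi_\al^{-1},\\
\eta JFs&=e^{-\pi it'(\al,\mu)}(fF\otimes g)\,\xi_\la\xi_\al^{-1}\xi_\mu
+(f\otimes gF)\,\xi_\la\xi_\mu\xi_\al^{-1}.
\end{align*}
By \eqref{eq_comm} and $t+t'=b$, the first two lines agree, and so do the last
two.

(3) Equation \eqref{eq_Jass} is the definition of $\om$. For \eqref{eq_Jbr} we
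may assume, by naturality, that $U$ and $V$ are simple. Let $f\xi_\la$ be a
lowest weight vector of $U^\dagger$ and $g\xi_\mu$ a highest weight vector of
$V^\dagger$. Then $s=f\xi_\la\otimes g\xi_\mu$ generates
$U^\dagger\otimes V^\dagger$. Indeed, the $E_j$ produce
$U^\dagger\otimes g\xi_\mu$ from $s$, and the $F_j$ then produce each
$U^\dagger\otimes V^\dagger[\nu]$ by descending induction on $\nu$. Both sides
of \eqref{eq_Jbr} are morphisms, so it suffices to compare them on $s$.

The terms with $\gamma>0$ in \eqref{eq_braid} vanish in $c'(s)$, because $\mu$
is the highest weight of $V^\dagger$. They also vanish in
$(g\otimes f)\circ c_{U,V}$, because $f$ is supported in the highest weight of
$U$. Hence
\[
c'(s)=e^{\pi it'(\la,\mu)}g\xi_\mu\otimes f\xi_\la,\qquad
(g\otimes f)\circ c_{U,V}=e^{\pi it(\la,\mu)}f\otimes g .
\]
The left side of \eqref{eq_Jbr} therefore sends $s$ to
$e^{\pi ib(\la,\mu)}(f\otimes g)\,\xi_\mu\xi_\la$. By \eqref{eq_omega} this is
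$\sigma(\la,\mu)Js$.
\end{proof}

\subsection{Graded twists of the representation categories}

\begin{proof}[Proof of Main Theorem \ref{thm_A}]
Take $r=1$, $M=0$ and $L=P$. For $(t,t')=(\rho,-\rho)$ the function $\vep=1$ is
admissible. Write $V\mapsto V^*$ for the resulting functor. Its $J$ is the
usual identification $U^*\otimes V^*=(U\otimes V)^*$, and \eqref{eq_Jbr} says
that $c_{U^*,V^*}$ is inverse to $(c_{U,V})^*$.

Next take $(t,t')=(-\rho,\rho+N)$, so that $b=N\lla-,-\rra$. Let $(\om,\sigma)$
be an abelian cocycle on $P/Q$ with quadratic form $\sQ_\g^N$. Since
$e^{\pi ib}$ is a bicharacter of $P$, the pair $(\om,\sigma e^{-\pi ib})$ is an
abelian cocycle on $P$, and its quadratic form is trivial. Theorem
\ref{thm_EM} gives a function $\vep$ satisfying \eqref{eq_omega} with these
$\om$ and $\sigma$. It is therefore admissible.

The composite $T(V)=(V^*)^\dagger$ is an equivalence
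$\cC_\g(\rho)\to\cC_\g(\rho+N)$ which preserves highest weights. We have natural
isomorphisms $J=J_{U^*,V^*}:TU\otimes TV\to T(U\otimes V)$, which respect the
unit because $\xi_0=1$. For $U,V,W$ of degrees $x,y,z$, equations
\eqref{eq_Jass} and \eqref{eq_Jbr} become
\[
J\circ(1\otimes J)=\om(x,y,z)\,J\circ(J\otimes1),\qquad
J\circ c'_{TU,TV}=T\bigl(\sigma(x,y)c_{U,V}\bigr)\circ J .
\]
These are the axioms of a braided tensor functor on
$\cC_\g(\rho)^{\sQ_\g^N}$.
\end{proof}

\section{Constructions}\label{sec_constr}

\subsection{The vertex operator}
With the data of Main Theorem \ref{thm_B}, put
\[
t_a=\frac1{r_a^\vee(k_a+h_a^\vee)},\qquad
t_a'=\frac1{r_a^\vee(k_a'+h_a^\vee)},\qquad t_0=1,\qquad t_0'=0 .
\]
Then $b=t+t'=(N_1,\dots,N_r;1)$ and $\sQ(x)=e^{\pi ib(x,x)}$.

Let $L\subset X$ be the preimage of $I$, and view $p$ as a homomorphism on $L$
which vanishes on $Q\oplus M$. For $x\in L$, the number $b(x,x)$ is an integer
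of parity $p(x)$. Since $p$ is additive, $2b(x,y)$ is even for $x,y\in L$. So
$b$ is integral on $L$. Choose an ordered basis $(x_m)$ of $L$, and define a
bicharacter $\vep:L^2\to\{\pm1\}$ by
\[
\vep(x_m,x_n)=
\begin{cases}
(-1)^{b(x_m,x_n)+p(x_m)p(x_n)}&(m>n),\\
1&(m\le n).
\end{cases}
\]
Then
\begin{equation}\label{eq_sign}
\om=1,\qquad\sigma(x,y)=(-1)^{p(x)p(y)},
\end{equation}
where the second identity holds because both sides are bicharacters which agree
on the basis. Thus $\vep$ is admissible, and Proposition \ref{prop_dual}
applies. For $\la\in L^+$ fix an identification $S_\la^\dagger=S'_{\la^*}$. If
$\la\in M$, then $S_\la=\C$, and we choose $\xi_{-\la}\mapsto1$.

Realize $\cC(t)$ by (i) and (ii) of Section \ref{sec_affine}, and realize
$\cC(t')$ by (i) and (iii). Put
\[
\V_\la=W_\la\otimes W'_{\la^*}
=\Bigl(\bigotimes_aL_{\g_a,k_a}(\la_a)\otimes L_{\g_a,k_a'}(\la_a^*)\Bigr)
\otimes\pi_{\la_0},\qquad
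\V=\bigoplus_{\la\in L^+}\V_\la ,
\]
and give $\V_\la$ the parity $p(\la)$. Since
$V_{\mu+M}=\bigoplus_{\nu\in\mu+M}\pi_\nu$, this is the superspace in Main
Theorem \ref{thm_B}.

A \emph{decomposition} of $U\in\cC(t)_L$ is a finite family of morphisms
$\phi_m:U\to S_{\nu_m}$ and $\iota_m:S_{\nu_m}\to U$ with
$\sum_m\iota_m\phi_m=\id$. For each $\nu$, the tensor
\begin{equation}\label{eq_can}
\sum_{m:\ \nu_m=\nu}\phi_m\otimes\iota_m\ \in\
\Hom(U,S_\nu)\otimes\Hom(S_\nu,U)
\end{equation}
is independent of the decomposition. Indeed, if
$(\tilde\phi_n,\tilde\iota_n)$ is another one, then by Schur's lemma both
tensors equal $\sum_{m,n}(\phi_m\tilde\iota_n)\,\tilde\phi_n\otimes\iota_m$,
where $m$ and $n$ run over the terms belonging to $\nu$.

For $\la,\mu\in L^+$, choose a decomposition of $S_\la\otimes S_\mu$. Then
$\iota_m^\dagger J$ is a morphism
$S_\la^\dagger\otimes S_\mu^\dagger\to S_{\nu_m}^\dagger$, and we define
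\begin{equation}\label{eq_Y}
Y(-,z)=\sum_m\cY_{\phi_m}(-,z)\otimes\cY'_{\iota_m^\dagger J}(-,z)
\qquad\text{on }\V_\la\otimes\V_\mu .
\end{equation}
This depends only on the tensors \eqref{eq_can}. It respects parity because
$\nu_m\in\la+\mu+Q$. As a finite sum of intertwining operators of
$\V_0$-modules, it is lower truncated and satisfies
\begin{equation}\label{eq_transl}
[L(-1),Y(u,z)]=Y(L(-1)u,z)=\partial_zY(u,z).
\end{equation}
For $\la=0$ it is the given action of $\V_0$, by (R1). In particular
$Y(\mathbf1,z)=\id$.

\begin{lem}\label{lem_Y}
Let $u\in\V_\la$, $v\in\V_\mu$, $w\in\V_\nu$, let $\zeta$ be in the graded dual
of $\V_\tau$, and put $\sigma=(-1)^{p(\la)p(\mu)}$.
\begin{enumerate}
\item We have $Y(u,z)v\in\V((z))$ and
$Y(u,z)v=\sigma\,e^{zL(-1)}Y(v,-z)u$.
\item The series
\[
\langle\zeta,Y(u,z_1)Y(v,z_2)w\rangle,\qquad
\langle\zeta,Y(Y(u,z_1-z_2)v,z_2)w\rangle
\]
are the expansions, in $|z_1|>|z_2|>0$ and in $|z_2|>|z_1-z_2|>0$ respectively,
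of one single-valued holomorphic function $H_{u,v}$ on $Y_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\phi_m,\iota_m)$ be a decomposition of $S_\mu\otimes S_\la$, and let
$c=c_{S_\la,S_\mu}$. Then $(\phi_mc,c^{-1}\iota_m)$ is a decomposition of
$S_\la\otimes S_\mu$. By \eqref{eq_Jbr} and \eqref{eq_sign},
\[
(c^{-1}\iota_m)^\dagger J=\sigma\,\iota_m^\dagger Jc' .
\]
Applying (R2) to both factors in \eqref{eq_Y} gives
$Y(u,z)v=\sigma e^{zL(-1)}Y(v,e^{\pi i}z)u$. Using this twice gives
$Y(u,z)v=Y(u,e^{2\pi i}z)v$, so only integer powers of $z$ occur.

(2) We may assume that $u,v,w,\zeta$ are pure tensors of $L(0)$-eigenvectors. By
\eqref{eq_Jass} and \eqref{eq_sign}, we can put
$J_3=J(1\otimes J)=J(J\otimes1)$.

The first series is a finite sum over the terms $(\psi,\kappa)$ and
$(\phi,\iota)$ of the decompositions used for the inner and the outer operator.
The pairs
\[
\Phi=\phi\circ(1\otimes\psi),\qquad\Psi=(1\otimes\kappa)\circ\iota
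\]
form a decomposition of $S_\la\otimes S_\mu\otimes S_\nu$, and naturality of $J$
gives $\iota^\dagger J\circ(1\otimes\kappa^\dagger J)=\Psi^\dagger J_3$. By
(R3), the series converges in its domain, and its germ at $(3,2)$ is
\[
\sum G_\Phi\,G'_{\Psi^\dagger J_3},
\]
summed over the pairs belonging to $\tau$. The same computation applies to the
second series, with $\Phi=\phi\circ(\psi\otimes1)$ and
$\Psi=(\kappa\otimes1)\circ\iota$. The displayed sum depends only on the tensor
\eqref{eq_can}, so the two germs agree.

By homogeneity and (1), the common germ has the form $z_2^dg(z_1/z_2)$ with
$d\in\Z$. By (R3), the germ $g(x)$ at $x=3/2$ continues along all paths in
$\C\setminus\{0,1\}$. By (1), it is given by a Laurent series on $|x|>1$ and by
a Laurent series on $0<|x-1|<1$. Its monodromy along the circles $|x|=3/2$ and
$|x-1|=1/2$ is therefore trivial. These circles generate
$\pi_1(\C\setminus\{0,1\},3/2)$, so $g$ is single-valued.
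\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem \ref{thm_B}]
\emph{The axioms.} We have $Y(\mathbf1,z)=\id$ and translation covariance
\eqref{eq_transl}, and Lemma \ref{lem_Y}(1) gives
$Y(u,z)\mathbf1=e^{zL(-1)}u$. The only remaining axiom of a vertex superalgebra
\cite[Section 1.3]{Ka} is locality.

Keep the notation of Lemma \ref{lem_Y}. Part (1) and \eqref{eq_transl} give
\[
Y(Y(u,z_0)v,z_2)=\sigma\,e^{z_0\partial_{z_2}}\,Y(Y(v,-z_0)u,z_2).
\]
By part (2) and Taylor's formula, $H_{u,v}(z_1,z_2)$ and
$\sigma H_{v,u}(z_2,z_1)$ thus have the same Laurent expansion in
$z_0=z_1-z_2$ at fixed $z_2$. So these functions are equal. Choose $n\ge0$ with
$z^nY(u,z)v\in\V[[z]]$; this choice does not involve $w$ or $\zeta$. Then
$(z_1-z_2)^nH_{u,v}$ is holomorphic on all of $(\C^\times)^2$, so its Laurent
expansions in $|z_1|>|z_2|$ and in $|z_2|>|z_1|$ coincide. Hence
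\[
(z_1-z_2)^n\bigl(Y(u,z_1)Y(v,z_2)-\sigma\,Y(v,z_2)Y(u,z_1)\bigr)=0 .
\]

\emph{Simplicity.} The $\V_\la$ are simple and pairwise non-isomorphic
$\V_0$-modules, so any ideal is a sum of some of them. Suppose that an ideal
contains $\V_\la$. The object $S_0$ occurs exactly once in
$S_{\la^*}\otimes S_\la$. The $\V_0$-component of $Y$ on
$\V_{\la^*}\otimes\V_\la$ is therefore a single term
$\cY_\phi\otimes\cY'_{\iota^\dagger J}$ with $\phi\neq0$ and
$\iota^\dagger J\ne0$. This term is non-zero, by the injectivity in the
definition of a realization. So the ideal contains $\V_0$, hence the vacuum,
and it equals $\V$.

\emph{The lattice part.} For $\mu\in M$ and $\la\in L^+$ we have
$S_\mu\otimes S_\la=S_{\mu+\la}$. So on $\V_\mu\otimes\V_\la$, the operator $Y$
is a non-zero scalar $\theta(\mu,\la)$ times the tensor product of the affine
module actions with the Fock operator of Section \ref{sec_affine}(ii).

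For $\mu,\mu'\in M$, our identifications give
$\theta(\mu,\mu')=\vep(-\mu,-\mu')=\vep(\mu,\mu')$. This bicharacter of $M$ has
commutator $(-1)^{(\mu,\mu')}$. By the definition of the lattice vertex algebra,
\[
\bigoplus_{\mu\in M}\V_\mu
=\Bigl(\bigotimes_aL_{\g_a,k_a}(0)\otimes L_{\g_a,k_a'}(0)\Bigr)\otimes V_M .
\]
For general $\la$, Lemma \ref{lem_Y}(2) gives
\[
\theta(\mu,\mu'+\la)\,\theta(\mu',\la)=\vep(\mu,\mu')\,\theta(\mu+\mu',\la).
\]
So the scalars $\theta$ make the span of the vectors $|\la_0+\mu\rangle$,
$\mu\in M$, a free $\C_\vep[M]$-module of rank one. This is the standard
construction of $V_{\la_0+M}$ \cite{DL}. Hence
$\bigoplus_{\mu\in M}\V_{\la+\mu}$ is, as a module over the subalgebra above,
the summand of the theorem indexed by $(\la_1,\dots,\la_r,\la_0+M)$.
\end{proof}

\subsection{Applications}
The case $r=1$, $M=0$ reads as follows.

\begin{cor}
Let $\g,k,k',N$ satisfy \eqref{eq_level}, and let $Q\subset L\subset P$ be a
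lattice on which $N\lla-,-\rra$ is integral. Then
$\bigoplus_{\la\in L\cap P^+}L_{\g,k}(\la)\otimes L_{\g,k'}(\la^*)$ is a simple
vertex superalgebra, in which the summand indexed by $\la$ has parity
$N\lla\la,\la\rra\bmod2$.
\end{cor}

For odd $N$ this includes the following cases, which lie outside the hypotheses
of \cite{Mo}:
\begin{enumerate}
\item types $E_8$, $F_4$, $G_2$ with $L=P$, and types $E_6$, $E_7$ with $L=Q$,
where the algebra is purely even;
\item type $D_{4n}$ with $L$ generated by $Q$ and a half-spin weight. That
weight has norm $n$, so the odd part is non-zero exactly when $n$ is odd.
\end{enumerate}
An auxiliary lattice gives algebras in which all Weyl modules of type $E_6$ or
$E_7$ occur at $N=1$. Take $M=A_2$ for $E_6$ and $M=A_1$ for $E_7$, and let $I$
be generated by a pair of minuscule weights. Its norm is $\frac43+\frac23=2$ or
$\frac32+\frac12=2$, respectively, so Main Theorem \ref{thm_B} gives a simple
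vertex algebra.

\begin{thebibliography}{KMPY}

\bibitem[AG]{AG} S. Arkhipov and D. Gaitsgory, \emph{Differential operators on
the loop group via chiral algebras}, Int. Math. Res. Not. (2002).

\bibitem[AL]{AL} T. Arakawa and H. Li, \emph{The Aganagic--Frenkel--Okounkov
conjecture at irrational levels}, arXiv:2612.23968.

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor
categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[CDN]{CDN} T. Creutzig, G. Dhillon and S. Nakatsuka, \emph{The
Kazhdan--Lusztig category of $W$-algebras of simply-laced Lie algebras at
irrational levels}, arXiv:2603.04667.

\bibitem[CF]{CF} L. Chen and Y. Fu, \emph{An extension of the Kazhdan--Lusztig
equivalence}, arXiv:2111.14606.

\bibitem[CFLW]{CFLW} S. Clark, Z. Fan, Y. Li and W. Wang, \emph{Quantum
supergroups III. Twistors}, Comm. Math. Phys. 332 (2014).

\bibitem[CG]{CG} T. Creutzig and D. Gaiotto, \emph{Vertex algebras for
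S-duality}, Comm. Math. Phys. 379 (2020).

\bibitem[CKM1]{CKM1} T. Creutzig, S. Kanade and R. McRae, \emph{Tensor
categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc.
295 (2024).

\bibitem[CKM2]{CKM2} T. Creutzig, S. Kanade and R. McRae, \emph{Gluing vertex
algebras}, Adv. Math. 396 (2022).

\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, \emph{The Kazhdan--Lusztig
category of $\mathfrak{osp}_{1|2n}$ at irrational levels}, arXiv:2609.28094.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and
relative vertex operators}, Birkh\"auser, 1993.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1
(1990).

\bibitem[EFK]{EFK} P. Etingof, I. Frenkel and A. Kirillov, Jr., \emph{Lectures
on representation theory and Knizhnik--Zamolodchikov equations}, Amer. Math.
Soc., 1998.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$,
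II}, Ann. of Math. 60 (1954).

\bibitem[FK]{FK} I. Frenkel and V. Kac, \emph{Basic representations of affine
Lie algebras and dual resonance models}, Invent. Math. 62 (1980).

\bibitem[FS]{FS} I. Frenkel and K. Styrkas, \emph{Modified regular
representations of affine and Virasoro algebras, VOA structure and
semi-infinite cohomology}, Adv. Math. 206 (2006).

\bibitem[Ga]{Ga} D. Gaitsgory, \emph{A conjectural extension of the
Kazhdan--Lusztig equivalence}, Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov and V. Schechtman, \emph{On chiral
differential operators over homogeneous spaces}, Int. J. Math. Math. Sci. 26
(2001).

\bibitem[HK]{HK} Y.-Z. Huang and L. Kong, \emph{Full field algebras}, Comm.
Math. Phys. 272 (2007).

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, \emph{Braided
tensor categories and extensions of vertex operator algebras}, Comm. Math.
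Phys. 337 (2015).

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, \emph{Logarithmic
tensor category theory, VIII}, arXiv:1110.1931.

\bibitem[Hu]{Hu} Y.-Z. Huang, \emph{On the applicability of logarithmic tensor
category theory}, arXiv:1702.00133.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math.
Soc., 1996.

\bibitem[JS]{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv.
Math. 102 (1993).

\bibitem[Ka]{Ka} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer.
Math. Soc., 1998.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising from
affine Lie algebras, I--IV}, J. Amer. Math. Soc. 6 (1993) and 7 (1994).

\bibitem[KMPY]{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen and C. M. Yung,
\emph{Perfect crystals and $q$-deformed Fock spaces}, Selecta Math. 2 (1996).

\bibitem[KW]{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal
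categories}, Adv. Soviet Math. 16 (1993).

\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Monodromic systems on affine flag
manifolds}, Proc. Roy. Soc. London Ser. A 445 (1994).

\bibitem[Mo]{Mo} Y. Moriwaki, \emph{Quantum coordinate ring in WZW model and
affine vertex algebra extensions}, arXiv:2111.11357.

\bibitem[MT]{MT} I. Martin and A. Tsymbaliuk, \emph{Bicharacter twists of
quantum groups}, arXiv:2508.10882.

\bibitem[Re]{Re} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted
quasitriangular Hopf algebras}, Lett. Math. Phys. 20 (1990).

\bibitem[TW]{TW} I. Tuba and H. Wenzl, \emph{On braided tensor categories of
type BCD}, J. Reine Angew. Math. 581 (2005).

\bibitem[Zha]{Zha} L. Zhang, \emph{Vertex tensor category structure on a
category of Kazhdan--Lusztig}, New York J. Math. 14 (2008).

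\bibitem[Zhu]{Zhu} M. Zhu, \emph{Vertex operator algebras associated to modified
regular representations of affine Lie algebras}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
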